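# The exact space of history-free dynamic filters at constant error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic filter answers approximate membership queries on at most $n$ keys under insertions and deletions, with false-positive rate $\varepsilon$. Call it *history-free* if its answers depend only on its random seed and current contents. Its memory may depend on the history arbitrarily. For every sufficiently small constant $\varepsilon$, we prove that the optimal space of such a filter is $(1+o(1))\,n\,H(\mathrm{Poisson}(\lambda))/\lambda$, where $\lambda=\ln\frac1{1-\varepsilon}$. Thus the entropy-coded multiset of fingerprints is exactly optimal, including the cost of its collisions. For every $\varepsilon$ we give explicit upper and lower bounds that are numerically within 2%, and we extend them to dynamic Bloom maps.

## 1. Introduction

Talbot and Talbot [12] asked how much space an approximate map needs. As with the Bloom filter [2], which is the one-valued case, their upper and lower bounds differ by a factor $\log_2e$. For static filters the counting bound $n\log_2(1/\varepsilon)$ of Carter et al. [3] is essentially attainable [5, 10]. With insertions and deletions, the best known results are as follows.

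* **Upper bound.** Hash each key to one of about $n/\lambda$ fingerprints and store the multiset of fingerprints [3]. Blelloch, Hu, Kuszmaul, Li and Zhou [1] achieve $1+o(1)$ times the entropy of this multiset with constant-time operations.
* **Vanishing error.** Improving on Kuszmaul and Walzer [8], Kuszmaul, Liang and Zhou [7] proved the sharp bound $n\log_2(e/\varepsilon)-o(n)$ for $\varepsilon=o(1)$. Collisions contribute only $o(n)$ bits in this regime.
* **Constant error.** The static bound must be exceeded by $\Omega(n)$ bits [4, 8, 9]. No matching bounds were known for any fixed $\varepsilon$, and the optimum is listed as open in [4].

### Model

The universe has at least $n^3$ keys. A filter has a free random seed and a variable-length memory, and is deterministic given the seed. Its contents form a multiset $S$ with $|S|\le n$. Inserting a present key adds a copy, and only present keys are deleted.

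Every key of $S$ is accepted. If $S$ has no repeats, each $x\notin S$ is accepted with probability at most $\varepsilon$. *Space* is the expected memory length, maximized over histories that create no repeats.

The filter is **history-free** if, for each seed, the set of accepted keys is a function $A(S)$ of the contents. Fingerprint, quotient, cuckoo and counting Bloom filters have this property, apart from overflow. So does every linear sketch. We assume nothing about running time, memory layout or monotonicity of $A$.

### Results

Space and entropy are in nats unless bits are stated. With $\lambda=\ln\frac1{1-\varepsilon}$, put
$$F(\varepsilon)=\frac{H(\mathrm{Poi}(\lambda))}{\lambda},\qquad G(\varepsilon)=\int_0^1\ln\frac1{1-(1-\varepsilon)^t}\,dt,$$
and $F(1)=G(1)=0$. Let $\breve F,\breve G$ be their lower convex envelopes on $(0,1]$.

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ such that, for every fixed $\varepsilon\le\varepsilon_0$, the optimal space of a history-free dynamic filter is $F(\varepsilon)n+o(n)$.

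**Theorem 2.** For every fixed $\varepsilon\in(0,1)$, this optimal space lies between $\breve G(\varepsilon)n-o(n)$ and $\breve F(\varepsilon)n+o(n)$.

Numerically, $\breve F/\breve G\le1.02$. At $\varepsilon=1/2$ the bounds are $2.157$ and $2.201$ bits per key. Plain fingerprinting uses $2.288$ there, so Theorem 1 needs some restriction on $\varepsilon$.

A *dynamic Bloom map* stores key–value pairs, at most $p_in$ of them with value $i$, for a fixed distribution $p$. A query returns a list containing the key's true values and at most $\varepsilon$ spurious values in expectation. This is the error quantity optimized in [12].

**Corollary 3.** The optimal space per key of a history-free dynamic Bloom map lies asymptotically between $\min\sum_ip_i\breve G(\varepsilon_i)$ and $\min\sum_ip_i\breve F(\varepsilon_i)$, with minima over $\sum_i\varepsilon_i\le\varepsilon$. Both equal $\ln(1/\varepsilon)+H(p)+1+O(\varepsilon)$.

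**Limitations.** The lower bounds in [4, 7, 8] allow history-dependent answers and do not require repeated insertions to be supported. We do not settle that unrestricted problem. Also, our $\varepsilon_0$ is extremely small, so Theorem 2 is the relevant statement at practical error rates.

**Method.** Extracting information by deleting keys comes from [7], and revealing keys in random order goes back to Radhakrishnan [11]. Together with a thinning inequality, these give Theorem 2. Theorem 1 also requires recovering the entropy of the collisions exactly.

We first show that the keys for which the simple bound is nearly tight organize into approximate fingerprint cells. We then show that any information the filter forgets about the cell counts costs more in false positives than it saves. The errors in this second step are proportional to the filter's distance from a fingerprint filter, so none remains in the final bound.

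## 2. Preliminaries and proof of Theorem 2

### Upper bounds

Hash to $m=\lceil n/\lambda\rceil+1$ buckets and accept a key if its bucket count is positive. The error is at most $1-(1-1/m)^n\le\varepsilon$. Store $k=|S|$, and encode the counts with a Shannon code for $m$ independent $\mathrm{Poi}(k/m)$ variables.

The function $\ln j!$ is convex, and a binomial variable lies below the Poisson variable of the same mean in convex order. The expected length is therefore at most $mH(\mathrm{Poi}(k/m))+O(\log n)\le F(\varepsilon)n+o(n)$.

Splitting the universe at random between two such filters, one of which may accept everything, gives $\breve F$.

### A random input and its closure

Restrict the universe $U$ to $n^3$ keys. Put $\bar n=n-n^{2/3}$ and $\rho=\bar n/n^3$. The *weight* of $B\subseteq U$ is $\mu(B)=\rho|B|$.

Each key arrives as an independent Poisson process of rate $\rho$. Let $X_t$ be the multiset of arrivals up to time $t\in[0,1]$, and let $X=X_1$.

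Fix the seed. The *message* $M=M(X)$ consists of $|X|$ and the memory after inserting $X$ in sorted order. If $X$ has repeats or $|X|>n$, which has probability $O(1/n)$, the message instead lists $X$. Define
$$\mathrm{cl}(S)=\bigcap_{Y:\ |S+Y|\le n}A(S+Y),$$
where an empty intersection is $U$. This set is increasing in $S$ and contains every key of $S$. Applying the same deletions and insertions to equal memories shows that
$$M(X)=M(X'),\quad D\le X,\quad D\le X'\quad\Longrightarrow\quad \mathrm{cl}(X-D)=\mathrm{cl}(X'-D).\tag{1}$$
In particular, $M$ and $D$ determine $\mathrm{cl}(X-D)$.

We may assume the space is $O(n)$. Averaging over the seed then gives
$$\mathbb E\,H(M)\le\text{space}+o(n),\qquad \mathbb E\sum_x\rho\Pr(x\in\mathrm{cl}\,X)\le\varepsilon\bar n+o(n).\tag{2}$$

We also use an elementary fact. If an event $B$ of probability $p$ implies an event $E$ of probability $a$, then
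$$I(1_B;1_E)\ge p\ln(1/a).\tag{3}$$

### Increasing events

The first lemma is standard. Part (i) is a case of Finner's inequality [6].

**Lemma 4.** Let $\mathcal E$ be an increasing family of multisets, and let $a(t)=\Pr(X_t\in\mathcal E)$.

(i) For $0<s\le t$, we have $1-a(t)\le(1-a(s))^{t/s}$.

(ii) Let $I_y=\Pr(X_t\notin\mathcal E,\ X_t+y\in\mathcal E)$. Then $a'=\rho\sum_yI_y$ and $\rho\sum_yI_y^2\ge 2a(1-a)/t-a'$.

*Proof.* (i) By continuity, assume $s/t=k/m$. Split $X_t$ into $m$ i.i.d. parts and condition on $X_t\notin\mathcal E$. The conditioned law has relative entropy $-\ln(1-a(t))$. By Han's inequality, its marginal on $k$ parts has at most $k/m$ times this relative entropy. The sum of these $k$ parts avoids $\mathcal E$, so that marginal has relative entropy at least $-\ln(1-a(s))$.

(ii) The first identity is the Margulis–Russo formula. Let $W_k$ be the squared norm of the degree-$k$ part of $1_{\mathcal E}$ in the Poisson–Charlier expansion. Then $\sum_{k\ge1}W_k=a(1-a)$, $\sum_kkW_k=ta'$ and $W_1=t\rho\sum_yI_y^2$. Now use $\sum_kkW_k\ge2\sum_{k\ge1}W_k-W_1$. ∎

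The next lemma bounds the part of a rare increasing event that has no pivotal coordinate. It is in the spirit of the Margulis–Talagrand boundary inequalities.

**Lemma 5.** Let $z_1,\dots,z_m$ be independent discrete variables with laws $p_i$, each valued in a poset with least element $\varnothing$. Let $\mathcal E$ be an increasing event of probability $g$. Call $i$ *pivotal* if $\mathcal E$ holds but fails when $z_i$ is replaced by $\varnothing$, and let $\mathrm{Piv}$ be the set of pivotal coordinates. For any event $\mathcal G\subseteq\mathcal E$, possibly involving further randomness,
$$\Pr(\mathcal G)\ln\frac1g\le\mathbb E\Big[1_{\mathcal G}\sum_{i\in\mathrm{Piv}}\ln\frac1{p_i(z_i)}\Big]+\mathbb E|\mathrm{Piv}|.$$

*Proof.* Let $Y_i=\Pr(\mathcal E\mid z_1,\dots,z_i)$, and let $Y_i^0$ be the same quantity with $z_i$ replaced by $\varnothing$. On $\mathcal E$ we have $\ln(1/g)=\sum_i\ln(Y_i/Y_{i-1})$.

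Bound a pivotal term by $\ln(1/p_i(z_i))$. Since $Y_{i-1}\ge Y_i^0$, any other term is at most $\ln(Y_i/Y_i^0)$, which is nonnegative. Given $z_1,\dots,z_i$, the probability that $\mathcal E$ holds with $i$ not pivotal is $Y_i^0$. So the nonpivotal contribution of $i$ is at most
$$\mathbb E[Y_i^0\ln(Y_i/Y_i^0)]\le\mathbb E[Y_i-Y_i^0]=\Pr(i\in\mathrm{Piv}).\qquad∎$$

### Proof of Theorem 2 and Corollary 3

Let $a_x(t)=\Pr(x\in\mathrm{cl}\,X_t)$. Cut time into $k$ equal slices and apply the chain rule, starting from the last slice. By (1), $M$ and the slices after the $i$-th determine $\mathrm{cl}\,X_{i/k}$. Independence and (3) give
$$H(M)\ge\sum_iI(\mathrm{cl}\,X_{i/k};\text{slice }i)\ge\sum_i\sum_x(1-e^{-\rho/k})\ln\frac1{a_x(i/k)}.$$
Let $k\to\infty$. By Lemma 4(i), $H(M)\ge\rho\sum_xG(a_x(1))$. Jensen's inequality and (2) prove Theorem 2.

For maps, run the same proof with rate $p_i\rho$ on each pair $(x,i)$, defining the closure by extensions within the capacities. For the upper bound, use one filter per value. The expansion follows because $F(a)$ and $G(a)$ are both $\ln(e/a)+O(a)$ on $(0,1]$. ∎

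## 3. Theorem 1: finding the cells

Put $R(s)=H(\mathrm{Poi}(s))/s$ and $\psi(v)=v-1-\ln v\ge0$. Define
$$\beta=-e^{\lambda}R'(\lambda),\qquad\alpha=R(\lambda)+\beta\varepsilon,\qquad\Phi(s)=R(s)+\beta(1-e^{-s})-\alpha.$$
The function $R(s)-1+\ln s$ is analytic at $0$ and vanishes there. Hence $\beta\lambda=1+O(\lambda)$ and $\alpha=\ln(1/\lambda)+2+O(\lambda)$. Also $\Phi(\lambda)=\Phi'(\lambda)=0$ and $\Phi''(s)=s^{-2}-O(1/\lambda)$. So for small $\lambda$,
$$\Phi(s)\ge0\quad\text{and}\quad\Phi(s)=\psi(s/\lambda)+O(\lambda)\qquad(0<s\le3\lambda).\tag{4}$$

By (2), Theorem 1 follows once we prove, for every seed,
$$H(M)+\beta\rho\sum_x\Pr(x\in\mathrm{cl}\,X)\ge\alpha\bar n.\tag{5}$$

**Parameters.** Fix a small absolute constant $\xi$ and set
$$\gamma=\xi^5,\qquad\kappa=\xi^6,\qquad\theta=\gamma\lambda.$$
Take $\lambda$ small in terms of $\xi$, and $n$ large in terms of $\lambda$. From now on, $O(\cdot)$ hides absolute constants. The notation $o(1)$ means a quantity tending to zero as $\lambda\to0$ with $\xi$ fixed, uniformly in everything else.

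### Pruning the universe

For $V\subseteq U$, define
$$\mathcal L(V)=H\big(M\mid X|_{U\setminus V}\big)+\beta\rho\sum_{x\in V}\Pr\big(x\in\mathrm{cl}(X|_V)\big)-\alpha\mu(V).$$
Inequality (5) says that $\mathcal L(U)\ge0$. Choose $V$ minimizing $\mathcal L$. It suffices to prove $\mathcal L(V)\ge0$.

Make the keys outside $V$ public and delete them. Henceforth $X_t$ denotes the process on $V$, and (1) still holds. For $x,y\in V$, put
$$a_x(t)=\Pr(x\in\mathrm{cl}\,X_t),\qquad p_t(y,x)=\Pr(x\in\mathrm{cl}(X_t+y)).$$

**Lemma 6.** Every $y\in V$ satisfies $a_y(1)\le4\lambda$ and $\mu\{x:p_1(y,x)\ge\frac12\}\le7\lambda$.

*Proof.* Let $a=a_y(1)$ and $p=1-e^{-\rho}$. Let $d_x$ be the probability that adding $y$ to $X|_{V\setminus\{y\}}$ brings $x$ into the closure. By (1) and (3),
$$0\ge\mathcal L(V)-\mathcal L(V\setminus\{y\})\ge p\ln\frac1a+\beta\rho a+\beta p\rho\sum_{x\ne y}d_x-\alpha\rho.$$
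Dividing by $p$ gives $\psi(\beta a)+\beta\rho\sum_{x\ne y}d_x\le1+O(\lambda)$. Thus $a\le4\lambda$ and $\rho\sum_{x\ne y} d_x\le2\lambda$. Finally, $p_1(y,x)\ge\frac12$ implies $d_x\ge\frac12-\rho-4\lambda\ge\frac13$. ∎

### Scores

Let $h_x(t)=a_x(t)/(\lambda t)$. Lemmas 4(i) and 6 give
$$h_x(s)\le h_x(t)+O(\lambda)\qquad(s\le t).\tag{6}$$
Let $P_{x,t}$ be the law of $\mathrm{cl}(X_t+x)$, and let $Q_t$ be the law of $\mathrm{cl}\,X_t$. Define the probability measure
$$\widetilde Q_{x,t}=\frac{Q_t|_{\{\text{sets containing }x\}}+\theta tP_{x,t}}{a_x(t)+\theta t}.$$
With $\omega(t)=(1+\gamma)t^\gamma$, the *score* of $x$ is
$$\mathrm{sc}(x)=\int_0^1\omega(t)\Big[h_x(1)-h_x(t)+\psi(h_x(t)+\gamma)+\mathrm{KL}(P_{x,t}\|\widetilde Q_{x,t})\Big]dt.$$
It measures the slack at $x$ in a variant of the proof of Theorem 2. By (6), the bracket is at least $-O(\lambda)$.

**Lemma 7.** The set $V$ can be partitioned into *cells* and a remainder $B$ such that:

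(a) every cell has weight in $[0.95\lambda,3\lambda]$;

(b) $1-p_{1/2}(y,x)\le2^{-1/(4\xi)}$ whenever $x,y$ share a cell;

(c) $\sum_{x\in B}(\mathrm{sc}(x)-3\gamma)\ge0$.

*Proof.* Call $x$ *regular* if $\mathrm{sc}(x)\le\xi^4$. For regular $x$, every subinterval of $[\xi^2/2,1]$ of length at least $\xi^2/2$ contains a time at which the bracket is $O(\xi^2)$. Applying this to $[\xi^2/2,\xi^2]$ and using (6) gives
$$a_x(t)=(1+O(\xi))\lambda t\qquad(\xi^2\le t\le1).\tag{7}$$
By Pinsker's inequality, there are also times $t_1\in[\xi,2\xi]$ and $t_2\in[4\xi,5\xi]$, depending on $x$, at which
$$\big\|P_{x,t}-Q_t(\,\cdot\mid x\in\mathrm{cl}\,X_t)\big\|_{\mathrm{TV}}=O(\xi).\tag{8}$$

*Single keys account for the coverage of $x$.* By (7) and the mean value theorem, $a_x'(t)=(1+O(\xi))\lambda$ for some $t\in[\xi^2,2\xi^2]$. At this time, Lemma 4(ii) gives
$$\rho\sum_yI_y=(1+O(\xi))\lambda,\qquad\rho\sum_yI_y(1-I_y)=O(\xi\lambda).$$
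We can therefore choose $C(x)\subseteq\{y:I_y\ge\frac12\}$ with weight between $(1-O(\xi))\lambda$ and $\lambda$. By Lemma 4(i),
$$1-p_t(y,x)\le2^{-1/(2\xi)}\le\xi\qquad(y\in C(x),\ t\ge\xi).\tag{9}$$
For $t\ge\xi$, the probability that $X_t$ meets $C(x)$ while $x\notin\mathrm{cl}\,X_t$ is thus at most $\xi\lambda t$. Together with (7), this shows that the events "$X_t$ meets $C(x)$" and "$x\in\mathrm{cl}\,X_t$" differ with probability $O(\xi\lambda t)$.

*The sets $C(x)$ nearly coincide or are nearly disjoint.* For regular $x,x'$, put $r(x,x')=\mu(C(x)\cap C(x'))/\lambda$. The preceding paragraph and (8) give
$$p_t(x,x')=r(x,x')+O(\xi)\qquad(t=t_1,t_2).\tag{10}$$
Since $t_2\ge2t_1$, Lemma 4(i) gives $1-r\le(1-r)^2+O(\xi)$. Hence $r$ is either $O(\xi)$ or $1-O(\xi)$, and $r>\frac12$ is an equivalence relation on regular keys.

Within a class, (10) gives $p_{2\xi}\ge\frac12$, so (b) holds by Lemma 4(i). If $x$ lies in a class of weight $s$, then $a_x(1)\ge(1-e^{-s/2})(1-2^{-1/(4\xi)})$. By (7), $s\le3\lambda$. Take the cells to be the classes of weight at least $0.95\lambda$.

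*The remainder.* By (9) and (10), each regular key of $C(x)$ lies in the class of $x$. So if that class is not a cell, $C(x)$ contains irregular keys of weight at least $\lambda/40$. By Lemma 6, each key belongs to $C(x)$ only for a set of $x$ of weight at most $7\lambda$.

Double counting shows that at least a $1/281$ fraction of $B$ is irregular. Irregular keys have score above $\xi^4$, and all scores are at least $-O(\lambda)$. This proves (c). ∎

## 4. A code for what the filter forgets

### Slots

We generate $(X_t)$ from public information $\Lambda$ and independent *slots* of two kinds.

* **Cells.** A cell $c$ of weight $s_c$ has a public list of i.i.d. uniform keys from $c$. Arrivals occur at rate $s_c$ and take list positions $1,2,3,\dots$ in order. With probability $\kappa$, the cell is publicly marked as *masked*. In a masked cell, a private fair coin decides whether positions 1 and 2 arrive in reverse order.
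* **Candidates.** Each $x\in B$ labels a public $\mathrm{Poi}(\rho/\theta)$ number of candidates. Each candidate arrives at a private time uniform in $[0,1/\theta]$. It is *present* if that time is at most 1.

This gives $(X_t)$ the correct law. We include the keys outside $V$ in $\Lambda$. Masking will pay for the small probability that a key fails to cover its own cell.

Let $Z_i(t)$ be the set of positions of slot $i$ that have arrived by time $t$. Put $Z_i=Z_i(1)$ and $Z=(Z_i)$. The possible values of a cell are nested, except that a masked cell has the two singletons $\{1\}$ and $\{2\}$. We have
$$H(M\mid\text{keys outside }V)\ge H(Z\mid\Lambda)-H(Z\mid M,\Lambda).\tag{11}$$
A cell of weight $s$ contributes $sR(s)+\kappa se^{-s}\ln2$ to $H(Z\mid\Lambda)$. A candidate contributes at least $\theta(\ln(1/\theta)+1-\theta)$.

### The transcript

Let $t$ decrease from 1 to 0. All slots start *open*. Closing a slot announces its value and its arrival times.

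A possible configuration is *consistent* if it produces $M$ and agrees with the closed slots. Let $\nu_c$ be the largest size of cell $c$ in a consistent configuration. An open cell is *wrong* if $\nu_c>|Z_c|$, and *correct* otherwise. A correct cell never becomes wrong. Two open cells *conflict* if no consistent configuration attains both their maxima.

Slots close in two ways.

1. **By clock.** A nonempty slot closes when $t$ reaches its last arrival time. A present candidate also closes when an independent alarm of rate $\gamma/t$ rings.
2. **By conflict.** Initially, and after each closing, as long as a conflicting pair exists, close both cells of the first such pair.

Given $Z$ and the past, an open slot closes by clock at rate $r_i|Z_i|/t$. Here $r_i=1$ for cells and $r_i=1+\gamma$ for candidates. All arrivals after $t$ have been announced, so the decoder knows $\mathrm{cl}\,X_t$ by (1).

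We now define a reference law for the transcript. It closes slot $i$ with value $z\ne\varnothing$ at rate $r_i|z|q_i(z)/t$. The *guesses* $q_i(z)\ge0$ are chosen below and depend on $M$, $\Lambda$, $t$ and the past. Arrival times have their true conditional law given the announced values.

At a conflict, at least one of the two cells is wrong. The reference law gives the three possibilities probabilities $\sqrt2-1$, $\sqrt2-1$ and $(\sqrt2-1)^2$, which sum to 1. This costs $\ln(1+\sqrt2)<0.89$ per wrong cell. It then draws each wrong cell's value from its prior, and each correct cell's value uniformly among the values of size $\nu_c$.

The transcript determines $Z$. So $H(Z\mid M,\Lambda)$ equals the conditional mutual information between $Z$ and the transcript. This is at most the expected log-likelihood ratio between the transcript's law given $Z$ and any reference law. The likelihood formula for jump processes yields
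$$H(Z\mid M,\Lambda)\le\mathbb E[\text{conflict costs}]+\sum_i\int_0^1\mathbb E K_i(t)\,\frac{dt}t,\tag{12}$$
where a conflict cost is the negative logarithm of the reference probability, and
$$K_i(t)=r_i\,1_{\{i\text{ open}\}}\Big(|Z_i|\ln\frac1{q_i(Z_i)}-|Z_i|+\sum_{z\ne\varnothing}|z|q_i(z)\Big).$$
The *cost* of a slot is its share of the right side of (12).

### Candidates

For a candidate labelled $x$, use the guess
$$q=\theta t^{1+\gamma}f(\mathrm{cl}\,X_t),\qquad f=\frac{P_{x,t}}{Q_t+\theta tP_{x,t}}.$$
By the Mecke formula, the other slots generate a copy of $X_t$. The candidate is open and present with probability $\theta t^{1+\gamma}$, and then the closure has law $P_{x,t}$. If it is absent, the closure has law $Q_t$.

Since $\mathbb E_Qf+\theta t\,\mathbb E_Pf=1$, the last two terms of $K_i$ have nonpositive total expectation. The candidate's expected cost is therefore at most
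$$\theta\Big(\ln\frac1\theta+1-\int_0^1\omega(t)\,\mathbb E_P\ln f\,dt\Big).$$
Because $a_x(t)+\theta t=\lambda t(h_x(t)+\gamma)$,
$$\mathbb E_P\ln f=\ln\frac1{\lambda t}+1-h_x(t)-\gamma+\psi(h_x(t)+\gamma)+\mathrm{KL}(P_{x,t}\|\widetilde Q_{x,t}).$$
There are $\rho/\theta$ candidates labelled $x$ on average. Their entropy minus their cost, plus $\beta\rho a_x(1)-\alpha\rho$, is at least
$$\rho\Big(\ln\frac1\lambda+\frac1{1+\gamma}+1-\gamma+\mathrm{sc}(x)-\alpha-O(\lambda)\Big)\ge\rho\,(\mathrm{sc}(x)-3\gamma).$$
By Lemma 7(c), **the total contribution of $B$ to $\mathcal L(V)$ is nonnegative.**

## 5. The cost of a cell

Fix a cell $c$ of weight $s=\sigma\lambda$. Let $X_t^{-c}$ omit the keys of $c$. For $x$ uniform in $c$, put
$$w_c=\Pr(x\in\mathrm{cl}\,X_1^{-c}).$$

A *next key* of a value $z$ is the key at a position $j\notin z$ for which $z\cup\{j\}$ is a possible value. There is one such position, except that there are two when $c$ is masked and $z=\varnothing$.

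Let $\mathcal E_z(t)$ be the event that $\mathrm{cl}\,X_t^{-c}$ contains a next key of $z$. Given $\Lambda$, this event is increasing in the independent variables $(Z_i(t))_{i\ne c}$. Write $g_z(t)$ for its probability given $\Lambda$, and $\mathrm{Piv}_z(t)$ for its pivotal set.

**Lemma 8.** If $c$ is wrong at time $t$, then $\mathcal E_{Z_c}(t)$ holds using only the keys of open slots. If there are also no conflicts, then every pivotal slot is an open candidate or an open masked cell with one key.

*Proof.* Take a consistent $Z'$ with $|Z'_c|=\nu_c$, and let $X'$ be its multiset of keys. Then $Z'_c$ contains $Z_c$ and the position of a next key $x$. Let $D$ consist of the true keys of $c$ and of all closed slots. By (1),
$$x\in\mathrm{cl}(X'-D)=\mathrm{cl}(X-D).$$
This proves the first claim, and shows that closed slots are not pivotal.

If another open cell $c'$ does not conflict with $c$, choose $Z'$ attaining both maxima. Then $Z'_{c'}\supseteq Z_{c'}$ unless $c'$ is masked and has one key. Adding the keys of $c'$ to $D$ shows that $c'$ is not pivotal. ∎

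**Lemma 9.** We have $\Pr(\mathcal E_{Z_c}(1))\le(1+\kappa)w_c$. Conditionally on whether $c$ is masked, every $z$ satisfies
$$\mathbb Eg_z(t)=O(tw_c),\qquad\int_0^1\mathbb E|\mathrm{Piv}_z(t)|\,\frac{dt}t=O(w_c).$$

*Proof.* Each next key is uniform in $c$ and independent of $X^{-c}$. This gives the first bound. The second follows from Lemmas 4(i) and 6.

For the third, condition on $\Lambda$, on the private coins, and on the time-$t$ values of all slots except $i$. Suppose the event then needs exactly $j\ge1$ arrivals in slot $i$. That slot is pivotal with probability
$$\Pr(|Z_i(t)|\ge j)\le2j\Pr(|Z_i(t)|=j)=2t\,\frac d{dt}\Pr(|Z_i(t)|\ge j).$$
Summing over $i$ gives $\mathbb E|\mathrm{Piv}_z(t)|\le2t\frac d{dt}\mathbb Eg_z(t)$. Now integrate. ∎

### The guesses

Put
$$\ell=\ln\frac1{st},\qquad\pi_z=e^{-\ell|z|},\qquad W=\sum_z\pi_zg_z(t),$$
$$J=\Big(1+\frac\gamma4\Big)\frac{\ln(1/W)}\ell,\qquad m_c=\min\Big(1,\sigma+\frac\gamma4\Big).$$
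The sum defining $W$ includes $z=\varnothing$, and $J=\infty$ if $W=0$. Given $\Lambda$, the event that $Z_c=z$ with no arrival in $c$ after $t$ has probability at most $\pi_z$.

The guess $q_c$ is the sum of two parts.

* **Main guess.** If $1\le\nu_c\le J$, spread mass $m_c$ uniformly over the values of size $\nu_c$ whose keys all lie in $\mathrm{cl}\,X_t$.
* **Fallback.** Give each $z\ne\varnothing$ mass $\pi_zg_z(t)+\pi_z1_{\{|z|>J\}}$.

A correct masked cell with one key may pay an extra $\ln2$ when it closes. This happens if it closes by conflict, or if it closes by clock while the main guess is split between both singletons. Call this payment the *surcharge*.

**Lemma 10.** Apart from the surcharge, the cost of $c$ is at most $s\psi(m_c)+(\sigma-\gamma/4)w_c$.

*Proof.* We bound each term of (12).

*The fallback, and correct cells above the threshold.* If $|z|>J$, then $\pi_z\le We^{-\ell|z|\gamma/5}$. The fallback mass, together with correct states having $|Z_c|>J$, contributes to $\mathbb E[K_c\mid\Lambda]$ at most
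$$\sum_{z\ne\varnothing}|z|\pi_zg_z+\sum_{z\ne\varnothing,\ |z|>J}(|z|+\ell|z|^2)\pi_z\le\sum_{z\ne\varnothing}|z|\pi_zg_z+o(1)W.$$
By Lemma 9, this contributes $o(1)w_c$ to (12).

*Correct cells below the threshold.* These contribute at most $|Z_c|\psi(m_c)$ to $K_c$, apart from the surcharge. The integral $\int\mathbb E[|Z_c|1_{\{c\text{ open}\}}]\,dt/t$ is the probability of closing by clock, which is at most $s$. The total is therefore at most $s\psi(m_c)$.

*Wrong cells.* Let $\mathcal G_z$ be the event that $c$ is wrong at time $t$ and $Z_c=z$. Since $W\ge\pi_zg_z$, the remaining contribution to $K_c$ on $\mathcal G_z$ is at most
$$\Big(\frac{m_c(1+\gamma/4)}\ell+|z|\Big)\ln\frac1{\pi_zg_z}.\tag{13}$$
By Lemma 8, on $\mathcal G_z$ each pivotal slot has a value of probability at least $\theta t$. Also $\ln(1/(\theta t))\le\ell+\ln(3/\gamma)=(1+o(1))\ell$.

Apply Lemma 5 conditionally on $\Lambda$ and on the event that $Z_c=z$ with no arrival in $c$ after $t$. This event is independent of the other slots, so
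$$\Pr(\mathcal G_z\mid\Lambda)\ln\frac1{g_z}\le(1+o(1))\,\ell\;\mathbb E\big[1_{\mathcal G_z}|\mathrm{Piv}_z|\ \big|\ \Lambda\big]+\pi_z\,\mathbb E\big[|\mathrm{Piv}_z|\ \big|\ \Lambda\big].$$

For $z\ne\varnothing$, the expected contribution of (13) is consequently
$$O(|z|^2\ell\pi_z)\,\big(\mathbb Eg_z+\mathbb E|\mathrm{Piv}_z|\big).$$
By Lemma 9, these terms contribute $o(1)w_c$ in total. For $z=\varnothing$, the contribution is at most
$$m_c(1+\gamma/4)\int_0^1\mathbb E\big[1_{\mathcal G_\varnothing}|\mathrm{Piv}_\varnothing|\big]\frac{dt}t+o(1)w_c.\tag{14}$$

The masks of the other cells are independent of the key process and of the list of $c$. So masked pivotal cells contribute $O(\kappa w_c)$ to the integral in (14).

Each pivotal candidate is open and closes at rate $(1+\gamma)/t$. When one closes, $c$ becomes correct by Lemma 8, so this happens at most once. Let $v$ be the probability that it happens. Candidates then contribute exactly $v/(1+\gamma)$ to the integral.

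*Conflicts.* Let $u$ be the probability that $c$ is wrong when it closes by conflict. Indicating that it is wrong costs at most $0.89u$. Its value is coded from the prior only when $\mathcal E_{Z_c}(1)$ holds. By Lemma 9, this costs $O(w_c)H(Z_c\mid\Lambda)=o(1)w_c$.

*Total.* The events defining $u$ and $v$ are disjoint, and both imply $\mathcal E_{Z_c}(1)$. Hence $u+v\le(1+\kappa)w_c$. Since $\sigma\ge0.95$ and $0.95\le m_c\le\sigma+\gamma/4$,
$$\max\Big(0.89,\ m_c\frac{1+\gamma/4}{1+\gamma}\Big)\le\sigma-\frac\gamma3.$$
The cost is thus at most $s\psi(m_c)+(\sigma-\gamma/3+O(\kappa)+o(1))w_c$, which proves the lemma. ∎

## 6. Completing the proof of Theorem 1

For independent uniform $x,y\in c$, let
$$\eta_c(t)=\Pr\big(x\notin\mathrm{cl}(X_t^{-c}+y)\big).$$
Splitting according to whether $c$ is empty gives
$$\beta\rho\sum_{x\in c}a_x(1)\ge\beta s(1-e^{-s})+(\sigma-O(\lambda))w_c-4s\,\eta_c(1).\tag{15}$$

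We also have $\Phi(s)\ge\psi(m_c)$. If $m_c=1$, this is the first part of (4). Otherwise it follows from the second part, because $\psi(\sigma)-\psi(\sigma+\gamma/4)\ge\gamma^2/32$.

The entropy $H(Z\mid\Lambda)$ includes $\ln2$ for each masked cell with one key. Let $T$ be the expected number of these cells that pay no surcharge. Combining (11), (12), (15), Lemma 10 and the bound for $B$ gives
$$\mathcal L(V)\ge T\ln2+\sum_c\Big(\frac\gamma5w_c-4s_c\eta_c(1)\Big).\tag{16}$$

It remains to pay for the last term. Consider the masked cells with one key whose other singleton key lies outside $\mathrm{cl}\,X_t$ at the true key's arrival time $t$. Their expected number is
$$\Gamma=\sum_c\kappa s_ce^{-s_c}\int_0^1\eta_c(t)\,dt\ge\frac\kappa3\sum_cs_c\eta_c(\tfrac12).$$
Such a cell pays the surcharge only if it closes by conflict. Each conflict closes two cells, at least one of them wrong. By Lemmas 8 and 9, at most $3\sum_cw_c$ cells close by conflict in expectation. Therefore
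$$T\ge\max\Big(0,\Gamma-3\sum_cw_c\Big)\ge\kappa\Big(\Gamma-3\sum_cw_c\Big).\tag{17}$$

For fixed $x,y\in c$, Lemma 7(b) gives
$$\Pr\big(x\notin\mathrm{cl}(X_{1/2}^{-c}+y)\big)\le e^{s_c/2}\,2^{-1/(4\xi)}.$$
By Lemma 4(i), the corresponding probability at time 1 is at most the square of the one at time $\frac12$. Averaging over $x$ and $y$, and taking $\xi$ small,
$$4\eta_c(1)\le8\cdot2^{-1/(4\xi)}\,\eta_c(\tfrac12)\le\frac{\kappa^2}5\,\eta_c(\tfrac12).\tag{18}$$

Substituting (17) and (18) into (16) yields
$$\mathcal L(V)\ge\Big(\frac\gamma5-3\kappa\Big)\sum_cw_c+\kappa^2\Big(\frac{\ln2}3-\frac15\Big)\sum_cs_c\eta_c(\tfrac12)\ge0.$$
This proves (5), and hence Theorem 1. ∎

**Open problem.** We conjecture that $\breve F(\varepsilon)$ is the optimal rate for every $\varepsilon$, even when answers may depend on the history.

## References

1. G. Blelloch, Y. Hu, W. Kuszmaul, T. Li, R. Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066, 2026.
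2. B. Bloom. Space/time trade-offs in hash coding with allowable errors. *Comm. ACM*, 1970.
3. L. Carter, R. Floyd, J. Gill, G. Markowsky, M. Wegman. Exact and approximate membership testers. STOC 1978.
4. Q. Chen, Z. Shen, Z. Yu. Beyond the static barrier for ordinary dynamic approximate membership. arXiv:2608.22413, 2026.
5. M. Dietzfelbinger, R. Pagh. Succinct data structures for retrieval and approximate membership. ICALP 2008.
6. H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.*, 1992.
7. W. Kuszmaul, J. Liang, R. Zhou. Fingerprint filters are optimal. FOCS 2025; arXiv:2510.18129.
8. W. Kuszmaul, S. Walzer. Space lower bounds for dynamic filters and value-dynamic retrieval. STOC 2024.
9. S. Lovett, E. Porat. A space lower bound for dynamic approximate membership data structures. *SIAM J. Comput.*, 2013.
10. E. Porat. An optimal Bloom filter replacement based on matrix solving. CSR 2009.
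11. J. Radhakrishnan. An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A*, 1997.
12. D. Talbot, J. Talbot. Bloom maps. arXiv, October 2007.
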